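\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\qed}{\unskip\nobreak\quad$\Box$\medskip}

\title{Four colors for $2$-intersecting hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colucci and Gy\'arf\'as proved that if any two edges of a hypergraph share at least two vertices, then five colors suffice to give every edge $e$ at least $\min\{|e|,3\}$ colors. We show that four colors suffice, except when the hypergraph contains all $(2k+2)$-subsets of a $(4k+2)$-set for some $k\ge 1$. Blais, Weinstein and Yoshida asked whether $2c-2$ colors suffice to give every edge $c$ colors when the pairwise intersections are large enough. Our theorem settles the case $c=3$ with the best possible intersection size, and we also give an affirmative answer for $c=4$ and $c=5$.
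\end{abstract}

A vertex coloring of a hypergraph is {\em $c$-strong} if each edge $e$ receives at least $\min\{|e|,c\}$ colors, and a hypergraph is {\em $t$-intersecting} if any two of its edges share at least $t$ vertices. All our hypergraphs are finite. Let $\chi(t,c)$ be the least number of colors with which every $t$-intersecting hypergraph has a $c$-strong coloring. The values $\chi(1,2)=3$ and $\chi(t,2)=2$ for $t\ge2$ are classical, see Erd\H os and Lov\'asz \cite{EL}. Blais, Weinstein and Yoshida \cite{BWY} showed that $\chi(t,c)$ is infinite for $t\le c-2$, that $\chi(c-1,c)\ge 2c-1$, and that $\chi(t,c)\ge 2c-2$ for all $t\ge c$. They asked whether these bounds are exact.

\begin{problem}\label{prob} {\rm (\cite{BWY})} Let $c\ge 3$.

{\rm (a)} Is $\chi(c-1,c)=2c-1$?

{\rm (b)} Is $\chi(c,c)=2c-2$?

{\rm (c)} Is $\chi(t,c)=2c-2$ for all sufficiently large $t$?
\end{problem}

Colucci and Gy\'arf\'as \cite{CG} answered (a) for $c=3$ by proving that $\chi(2,3)=5$. Independently, Chung \cite{Ch} obtained $\chi(2,3)\le 21$ and confirmed the proposed bounds for shifted hypergraphs. Hendrey, Illingworth, Kam\v cev and Tan \cite{HIKT} proved that $\chi(c-1,c)$ is always finite. Part (c) concerns a single color, since Alon observed that $2c-1$ colors suffice for large $t$ (see \cite{BWY}).

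Our main result lowers the five colors of \cite{CG} to four, with an explicit list of exceptions as in Brooks' theorem. Call a $2$-intersecting hypergraph {\em exceptional} if, for some $k\ge1$, its edges include all $(2k+2)$-subsets of a $(4k+2)$-set. The case $k=1$ is the example used in \cite{BWY} to show that $\chi(2,3)\ge5$.

\begin{theorem}\label{main}
A $2$-intersecting hypergraph has a $3$-strong coloring with at most four colors if and only if it is not exceptional. An exceptional hypergraph has a $3$-strong coloring with five colors, one of which is used on a single vertex.
\end{theorem}

The proof is elementary and does not use the five color theorem of \cite{CG}. An exceptional hypergraph has two edges that share exactly two vertices, so (b) and (c) follow for $c=3$. This completes the determination of $\chi(t,3)$.

\begin{corollary}
$\chi(t,3)=4$ for every $t\ge3$.
\end{corollary}

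The proof of Theorem \ref{main} starts by finding the place where two monotone paths in a grid cross. Replacing this step by a topological argument, we answer (c) for the next two values of $c$. We also get moderate bounds in the next two cases of (a).

\begin{theorem}\label{higher}
We have $\chi(t,4)=6$ for $t\ge7$ and $\chi(t,5)=8$ for $t\ge20$. Moreover, $\chi(3,4)\le16$ and $\chi(4,5)\le43$.
\end{theorem}

We prepare the proof of Theorem \ref{main} with two lemmas. In both, $\HH$ is a $2$-intersecting hypergraph on a vertex set $V$ that has {\em no} $3$-strong coloring with at most four colors. Then $\HH$ has at least two edges. Every edge has at least three vertices, since an edge $\{u,v\}$ would lie in all edges, and the color classes $\{u\}$, $\{v\}$, $V\setminus\{u,v\}$ would give a $3$-strong coloring.

Call a set $S\subseteq V$ {\em large} if it contains an edge, {\em small} if $V\setminus S$ is large, and {\em neutral} if it is neither. Supersets of large sets are large, subsets of small sets are small, and complements of neutral sets are neutral. The intersection condition gives
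\begin{equation}\label{gap}
|S\setminus T|\ge2\quad\mbox{whenever $S$ is large and $T$ is small.}
\end{equation}
Thus no set is both large and small, and a large set cannot differ from a small one in just one vertex. Writing $\sd$ for symmetric difference, we also have
\begin{equation}\label{sum}
X\sd Y\sd Z\ne V\quad\mbox{whenever $X,Y,Z$ are neutral.}
\end{equation}
Indeed, otherwise each vertex lies in exactly one of $X,Y,Z$ or in all three, which divides $V$ into four classes. The union of any two classes is one of $X,Y,Z$ or the complement of one, so it contains no edge. This would be a $3$-strong coloring.

We write $S+w$ for $S\cup\{w\}$ and $S-w$ for $S\setminus\{w\}$. Consider a partition of $V$ into two single vertices $u,v$ and four possibly empty classes $A_1,A_2,A_3,A_4$, and put $A_{ij}=A_i\cup A_j$ for $i\ne j$. We call the partition a {\em cross} if all six sets $A_{ij}+u+v$ are large. In a cross each $A_{ij}$ is small, so the sets $A_{ij}+u$ and $A_{ij}+v$ are neutral by (\ref{gap}). We call them the {\em halves} of the cross.

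\begin{lemma}\label{exists}
$\HH$ has a cross.
\end{lemma}

\noindent{\bf Proof.} The empty set is small and $V$ is large. Adding the vertices one at a time, we therefore meet a neutral set $X$. Let $X=\{x_1,\dots,x_a\}$ and $V\setminus X=\{y_1,\dots,y_b\}$. For $0\le i\le a$ and $0\le j\le b$ put
\begin{align*}
P(i,j)&=\{x_1,\dots,x_i\}\cup\{y_1,\dots,y_j\},\\
Q(i,j)&=\{x_1,\dots,x_i\}\cup\{y_{j+1},\dots,y_b\}.
\end{align*}
Fix $j$. The set $P(0,j)\subseteq V\setminus X$ is not large and $P(a,j)\supseteq X$ is not small. By (\ref{gap}), the indices $i$ for which $P(i,j)$ is neutral form a nonempty interval $p_j$. The indices to its left give small sets and those to its right give large sets. In the same way $Q$ defines an interval $q_j$. Since $X\sd P(i,j)\sd Q(i,j)=V$, the intervals $p_j$ and $q_j$ are disjoint by (\ref{sum}).

We have $a\in p_0$ and $0\in p_b$. Hence there is a $j\ge1$ such that $p_{j-1}$ is to the right of $q_{j-1}$, while $p_j$ is to the left of $q_j$. Let $i=\min p_{j-1}\ge1$. Then $P(i-1,j-1)$ is small and $Q(i,j-1)$ is large. By (\ref{gap}), $P(i-1,j)$ is not large and $Q(i,j)$ is not small, so
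$$i-1\le\max p_j<\min q_j\le i.$$
It follows that $P(i,j)$ is large and $Q(i-1,j)$ is small.

Set $u=x_i$, $v=y_j$ and
\begin{align*}
A_1&=\{x_1,\dots,x_{i-1}\},& A_2&=\{x_{i+1},\dots,x_a\},\\
A_3&=\{y_1,\dots,y_{j-1}\},& A_4&=\{y_{j+1},\dots,y_b\}.
\end{align*}
We have shown that each of $A_{13},A_{24},A_{14},A_{23}$ becomes large when $u$ and $v$ are added. Consequently $A_{13}+u$, $A_{14}+u$ and $A_{14}+v$ are neutral. Now
\begin{align*}
(A_{13}+u)\sd(A_{14}+u)\sd(A_{12}+u+v)&=V,\\
(A_{13}+u)\sd(A_{14}+v)\sd A_{12}&=V,
\end{align*}
so neither $A_{12}+u+v$ nor $A_{12}$ is neutral. The neutral set $X=A_{12}+u$ lies between them, so the first is large and the second is small. Thus $A_{34}+u+v$ is large as well, and we have a cross. \qed

For a neutral set $X$, let $K(X)$ be the set of vertices $w$ for which $X\sd\{w\}$ is not neutral. Note that $K(V\setminus X)=K(X)$. The next lemma produces many crosses from one.

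\begin{lemma}\label{moves}
All halves $X$ of a cross have the same set $K(X)$, which we call the {\em core} of the cross. The core contains $u$ and $v$, and each of the following operations gives a cross with the same core:

{\rm (i)} exchanging $u$ with another vertex of the core;

{\rm (ii)} moving a vertex outside the core to another class.
\end{lemma}

\noindent{\bf Proof.} Since $A_{ij}$ is small and $A_{ij}+u+v$ is large, $u,v\in K(X)$ for every half $X$. Exchanging $u$ with $v$ gives a cross with the same halves.

Let $w$ be any other vertex, say $w\in A_1$, and put $B_i=A_{1i}-w$ for $i=2,3,4$. Up to complementation, the halves are obtained by adding $w$ to the six sets
\begin{equation}\label{six}
B_i+u,\quad B_i+v\qquad(i=2,3,4).
\end{equation}
In particular none of these six sets is large. There are two cases.

\noindent{\bf Case 1.} All sets in (\ref{six}) are small.

\noindent Then $w\in K(X)$ for every half $X$. Exchange $u$ with $w$. Of the six sets that must be large in the new partition, three are the old sets $A_{1i}+u+v$, and the other three are the complements of the small sets $B_i+u$. So we get a cross, and $A_{12}+u$ is still one of its halves.

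\noindent{\bf Case 2.} Some set in (\ref{six}) is neutral, by symmetry $B_2+u$.

\noindent For $\{j,l\}=\{3,4\}$ we have
$$(B_2+u)\sd(A_{1l}+u)\sd(B_j+u+v)=V,$$
so $B_j+u+v$ is not neutral by (\ref{sum}). It is not small either, because adding $w$ makes it large. Thus $B_j+u+v$ is large for $j=3,4$. By (\ref{gap}), $B_3+u$ is then not small, so it is neutral. Repeating the argument with $B_3+u$ in place of $B_2+u$, we find that $B_2+u+v$ is also large. By (\ref{gap}) again, all sets in (\ref{six}) are neutral, that is, $w\notin K(X)$ for every half $X$.

Since $B_2+u+v$, $B_3+u+v$ and $B_4+u+v$ are large, moving $w$ to any other class $A_i$ gives a cross, and $A_{1i}+u$ is still one of its halves.

In both cases the truth of $w\in K(X)$ is independent of the half $X$, so every cross has a well-defined core. Operations (i) and (ii) give crosses that share a half with the original one, so they preserve the core. \qed

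\noindent{\bf Proof of Theorem \ref{main}.} Suppose that a $2$-intersecting hypergraph $\HH$ has no $3$-strong coloring with at most four colors. Take a cross by Lemma \ref{exists}, let $K$ be its core, and let $a_i=|A_i\cap K|$. Regard the vertices of $K$ as occupying $|K|$ places: those of $u$ and $v$, and $a_i$ places in the $i$th class. Operation (i) transposes the place of $u$ with any other place, and such transpositions generate all permutations. Using (ii) as well, we see that every partition $(u',v',A_1',\dots,A_4')$ of $V$ with $u',v'\in K$ and $|A_i'\cap K|=a_i$ for all $i$ is a cross.

Fix $i\ne j$. Every set with exactly $a_i+a_j+1$ vertices in $K$ has the form $A'_{ij}+u'$ for such a partition, so it is neutral. Every set with exactly $a_i+a_j+2$ vertices in $K$ has the form $A'_{ij}+u'+v'$, so it is large. Therefore
$$S\mbox{ is large}\quad\Longleftrightarrow\quad|S\cap K|\ge a_i+a_j+2.$$
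This holds for all pairs $i\ne j$, so the $a_i$ have a common value $k$. Then $|K|=4k+2$, and the minimal edges of $\HH$ are precisely the $(2k+2)$-subsets of $K$. As edges have at least three vertices, $k\ge1$ and $\HH$ is exceptional.

Conversely, let $\HH$ be exceptional, with $K$ the set of $4k+2$ vertices in the definition. Four color classes cannot divide $K$ equally, so two of them cover more than half of $K$. These two cover an edge of size $2k+2\ge4$, and the coloring is not $3$-strong. On the other hand, every edge has at least $2k+2$ vertices in $K$, since otherwise it meets some $(2k+2)$-subset of $K$ in at most one vertex. Divide $K$ into five color classes of sizes $k+1,k,k,k,1$, and add $V\setminus K$ to the first. Two classes cover at most $2k+1$ vertices of $K$, so this coloring is $3$-strong. \qed

For Theorem \ref{higher} we first allow a few vertices to be shared among several colors, much as in the splitting of necklaces \cite{Al}. Let $C$ be a set of $2s$ colors. A {\em fractional coloring} of $V$ is a nonnegative array $x=(x_{v,a})_{v\in V,\,a\in C}$ with $\sum_a x_{v,a}=1$ for every $v$. Its {\em excess} is the number of its nonzero entries minus $|V|$. For $I\subseteq C$, define $x_I\in[0,1]^V$ by $x_I(v)=\sum_{a\in I}x_{v,a}$.

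We use standard facts on Borel cohomology with coefficients in $\mathbb F_2$, in the manner of Fadell and Husseini \cite{FH} and Volovikov \cite{Vo}; see also \cite{tD}. Let $\Gamma=\mathbb Z_2^3$, and for a $\Gamma$-space $Y$ let $H^*_\Gamma(Y)=H^*(E\Gamma\times_\Gamma Y;\mathbb F_2)$. Let $W$ be an $n$-dimensional real representation of $\Gamma$ with no nonzero fixed vector. Its mod $2$ Euler class $\varepsilon\in H^n_\Gamma(\mathrm{pt})$ is a product of nonzero linear forms in the polynomial ring $H^*_\Gamma(\mathrm{pt})$, so $\varepsilon\ne0$. Besides the Mayer--Vietoris sequence, we need the following.
\begin{itemize}
\item[(F1)] If there is a continuous equivariant map $Y\to W\setminus\{0\}$, then the image of $\varepsilon$ in $H^n_\Gamma(Y)$ is zero.
\item[(F2)] The natural map $H^n_\Gamma(\mathrm{pt})\to H^n_\Gamma(Y)$ is injective if $Y$ is $(n-1)$-connected, and bijective if $Y$ is $n$-connected.
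\end{itemize}

\begin{lemma}\label{frac}
Let $s\in\{3,4\}$ and $m=\frac12\binom{2s}{s}$. Every $t$-intersecting hypergraph with at least two edges has a fractional coloring $x$ with $2s$ colors and excess at most $m$ such that
\begin{equation}\label{far}
\sum_{v\in e}\bigl(1-x_I(v)\bigr)\ge\frac t2
\end{equation}
for every edge $e$ and every set $I$ of $s$ colors.
\end{lemma}

\noindent{\bf Proof.} For $y\in[0,1]^V$ put
$$d(y)=\min_e\sum_{v\in e}\bigl(1-y(v)\bigr),\qquad g(y)=d(1-y)-d(y),$$
where the minimum is over all edges. The function $g$ is continuous and nondecreasing, and $g(1-y)=-g(y)$. Any two edges, distinct or not, share at least $t$ vertices, so $d(y)+d(1-y)\ge t$. Hence $g(y)=0$ implies $d(y)\ge t/2$.

Let $W$ be the $m$-dimensional space of real functions $\varphi$ on the $s$-subsets of $C$ that satisfy $\varphi(C\setminus I)=-\varphi(I)$. The fractional colorings form a product of simplices, and those of excess at most $m$ form its $m$-skeleton $\Omega$. Like the $m$-skeleton of any convex polytope, $\Omega$ is $(m-1)$-connected. Define $f:\Omega\to W$ by $f(x)(I)=g(x_I)$. This map commutes with permutations of the colors, and it suffices to show that it has a zero.

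\noindent{\bf Case 1.} $s=4$ and $m=35$.

\noindent Let $C=\mathbb F_2^3$, with $\Gamma$ acting by translations. Every $4$-subset of $C$ is a translate of its complement. This is clear for an affine plane. Any other $4$-subset is affinely equivalent to $\{000,100,010,001\}$, which is carried to its complement by adding $111$. Thus $W$ has no nonzero fixed vector, and $f$ has a zero by (F1) and (F2).

\noindent{\bf Case 2.} $s=3$ and $m=10$.

\noindent Let $C=\{1,\dots,6\}$ and $C_0=\{1,2,3,4\}$, and let $\Gamma$ be generated by the permutations $(12)(34)$, $(13)(24)$ and $(56)$. A triple with exactly two elements in $C_0$ lies in the same orbit as its complement. The four triples inside $C_0$ form one orbit, and the remaining triples are their complements. Consequently the kernel $W'$ of the invariant functional
$$\lambda(\varphi)=\sum_{I\subseteq C_0,\ |I|=3}\varphi(I)$$
is a $9$-dimensional representation with no nonzero fixed vector. Let $\varepsilon\ne0$ be its Euler class, let $f'$ be the orthogonal projection of $f$ to $W'$, and let $f_0=\lambda\circ f$. We need a common zero of $f'$ and $f_0$.

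Let $\Omega_+$ consist of the points of $\Omega$ that use only the colors in $C_0$, and $\Omega_-$ of those that use only $5$ and $6$. Both are invariant, and both are $10$-skeleta of polytopes, so they are $9$-connected. On $\Omega_-$ we have $f_0=4g(0)\le0$. On $\Omega_+$ we have $f_0\ge0$, because there
$$g(x_{\{1,2,3\}})\ge g(x_{\{3\}})=-g(x_{\{1,2,4\}})$$
and similarly $g(x_{\{1,3,4\}})\ge-g(x_{\{2,3,4\}})$.

Suppose that there is no common zero. Then the zero set of $f'$ is the disjoint union of two closed invariant sets $Z_+$ and $Z_-$, on which $f_0$ is positive and negative, respectively. The open sets $U_+=\Omega\setminus Z_-$ and $U_-=\Omega\setminus Z_+$ cover $\Omega$, with $\Omega_+\subseteq U_+$ and $\Omega_-\subseteq U_-$. By (F1), $\varepsilon$ vanishes on $U_+\cap U_-$. The Mayer--Vietoris sequence now gives a class in $H^9_\Gamma(\Omega)$ that restricts to the image of $\varepsilon$ on $U_+$ and to zero on $U_-$. By (F2) it is the image of some $\eta\in H^9_\Gamma(\mathrm{pt})$. Applying (F2) to $\Omega_+$ gives $\eta=\varepsilon$, while applying it to $\Omega_-$ gives $\eta=0$, a contradiction. \qed

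\noindent{\bf Proof of Theorem \ref{higher}.} The lower bounds are from \cite{BWY}. Let $s\in\{3,4\}$ and let $\HH$ be $t$-intersecting. We may assume that $\HH$ has at least two edges, and we take $m$ and $x$ from Lemma \ref{frac}.

Suppose first that $t>(m+s)/2$, which means $t\ge7$ for $s=3$ and $t\ge20$ for $s=4$. We round $x$ to an $(s+1)$-strong coloring with the same $2s$ colors. Put $n_a=\sum_v x_{v,a}$. The fractional colorings in which each color $a$ has total weight between $\lfloor n_a\rfloor$ and $\lceil n_a\rceil$ form a polytope containing $x$. Its vertices are integral, since the incidence matrix of a bipartite graph is totally unimodular. So there is a random coloring $z:V\to C$ with $\Pr(z(v)=a)=x_{v,a}$ in which the class of each color $a$ always has size $\lfloor n_a\rfloor$ or $\lceil n_a\rceil$. Set
$$M=\sum_{v\in V}\bigl(1-x_{v,z(v)}\bigr),\qquad D=\sum_{a\in C}\max\bigl\{|z^{-1}(a)|-n_a,\,0\bigr\}.$$
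If $x$ has $r_v$ nonzero entries at $v$, then
$$\mathbb E M=\sum_v\Bigl(1-\sum_a x_{v,a}^2\Bigr)\le\sum_v\Bigl(1-\frac1{r_v}\Bigr)\le\sum_v\frac{r_v-1}2\le\frac m2.$$
If $\theta_a$ is the fractional part of $n_a$, then $\mathbb E D=\sum_a\theta_a(1-\theta_a)\le s/2$. We can therefore fix $z$ with $M+D<t$.

Let $I$ be a set of $s$ colors, let $S=z^{-1}(I)$, and put
$$\alpha=\sum_{v\in S}\bigl(1-x_I(v)\bigr),\qquad\beta=\sum_{v\notin S}x_I(v).$$
The term of a vertex $v$ in either sum is at most $1-x_{v,z(v)}$, so $\alpha+\beta\le M$. Also $\alpha-\beta=|S|-\sum_{a\in I}n_a\le D$. Thus $\alpha<t/2$, and by (\ref{far}) the set $S$ contains no edge. So every edge receives at least $s+1$ colors.

Now let $t=s$. At most $m$ vertices have $r_v\ge2$. Give each of them a new color of its own, and let every other vertex keep its color from $x$. This uses at most $2s+m$ colors, which is $16$ for $s=3$ and $43$ for $s=4$. Suppose that an edge $e$ receives fewer than $\min\{|e|,s+1\}$ colors, $j$ of them new. Some color is repeated on $e$, and it must be an old one, so $j<s$. Take a set of $s-j$ old colors containing all old colors on $e$, and extend it to a set $I$ by choosing $j$ of the other $s+j$ old colors uniformly at random. Each old color is missing from $I$ with probability at most $s/(s+j)$, and only the $j$ vertices with new colors contribute to the left side of (\ref{far}). The expectation of that side is therefore at most $js/(s+j)<s/2$, a contradiction. \qed

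The proof of Lemma \ref{frac} depends on symmetries special to six and eight colors, and we have not been able to answer Problem \ref{prob}(c) for $c\ge6$. For $c=4$, our results leave the exact value of $\chi(t,4)$ undetermined for $3\le t\le6$.

\end{document}
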